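\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\title{Some isospectral Sinai billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct non-isometric Sinai billiards with the same Dirichlet spectrum, the same Neumann spectrum, and the same lengths of periodic orbits. The simplest pair lies in one flat three-dimensional torus: there are eight congruent analytic scatterers, and we pass from one table to the other by turning each of them through $30^\circ$. Other pairs, in every dimension from three on, have finite horizon and equal round scatterers. We also prove that the construction has no analogue in the plane.
\end{abstract}

\section{Introduction}

In 1970, Sinai \cite{sinai} studied the motion of a particle on a flat torus from which some convex obstacles have been removed. By a {\em Sinai table} we shall mean a flat torus less the interiors of finitely many disjoint convex bodies, the {\em scatterers}, whose boundaries are smooth and positively curved. The table has {\em finite horizon} if the straight segments in it have bounded length.

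Kac's question \cite{kac} can be put to such a table in two ways. Is it determined by the eigenvalues of its Laplacian? Is it determined by the lengths of its periodic orbits?

When the lengths come labelled by their orbits there are positive results. De Simoi, Kaloshin, and Leguil \cite{dkl} recover certain symmetric analytic obstacles in the plane from the marked length spectrum. Finamore and Leguil \cite{fl} recover two-dimensional Sinai tables of finite horizon from an enriched version of it.

For unlabelled spectra, the familiar counterexamples do not apply in dimensions two and three. The drums of Gordon, Webb, and Wolpert \cite{gww} depend on reflecting eigenfunctions in straight pieces of the boundary, and a Sinai table has none. From dimension four on one can start with isospectral flat tori, such as those of Conway and Sloane \cite{cs}, whose lattice vectors are matched by changing the signs of coordinates. But Schiemann \cite{schiemann} proved that isospectral flat three-tori are isometric, and the isospectral flat three-manifolds of Doyle and Rossetti \cite{dr} are not tori.

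We show that in dimension three the answer to both questions is nevertheless no.

\medskip
\noindent{\bf Theorem.} {\em In every dimension $d\ge3$ there are two non-isometric Sinai tables with the same Dirichlet spectrum, the same Neumann spectrum, and the same number of primitive periodic orbits of each length. They can be chosen to have finite horizon and round scatterers of one radius.}
\medskip

The eigenfunctions are matched by transplantation, a method due to Buser \cite{buser} and developed by B\'erard \cite{berard}, and the examples fit into the framework of Sunada \cite{sunada}. The new ingredient is a pair of lattices in $\R^3$ that can be matched vector by vector using the powers of a sixfold rotation, although no single power takes one lattice to the other.

We do not settle the two-dimensional problem. In the last section we show that no such pair of lattices exists in the plane.

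\section{Transplantation}\label{sec:trans}

Write the points of $\R^3$ as $(z,h)\in\C\times\R$, and put
\[
a=(1,0),\quad b=(\omega,0),\quad c=(\omega^2,0),\quad e=(0,1),
\]
where $\omega=\exp(2\pi i/3)$. Thus $a+b+c=0$. Let $T$ be the lattice generated by $a,b,e$, and let $r$ be the rotation through $60^\circ$ about the vertical axis. It preserves $T$, fixes $e$, and satisfies
\[
ra=-c,\quad rc=-b,\qquad r^4a=c,\quad r^4c=b.
\]
Our two lattices are
\[
\Lambda_1=\langle a+e,\ 2b,\ 4e\rangle,\qquad
\Lambda_2=\langle a+e,\ 2c,\ 4e\rangle .
\]
Both have index $8$ in $T$, and the reflection $(z,h)\mapsto(\bar z,h)$ interchanges them.

For the first example, let $K$ be the body whose radius in the direction of the unit vector $(z,h)$ is
\[
\tfrac13\,(1+\varepsilon\operatorname{Im}z^6).
\]
Fix $\varepsilon>0$ so small that the boundary of $K$ is positively curved and the translates of $K$ by $T$ are disjoint. Remove the interiors of these translates from $\R^3$, and call what is left $\Omega$. The two tables are
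\[
X_1=\Omega/\Lambda_1,\qquad X_2=\Omega/\Lambda_2 .
\]
Each has eight analytic scatterers. Complex conjugation has the same effect on $K$ as a turn through $30^\circ$. So after reflecting $X_2$ we may think of it as $X_1$ with every scatterer turned through $30^\circ$ about its own vertical axis.

To prove isospectrality we use only the following property of $\Omega$.
\begin{quote}
$(*)$\quad $\Omega$ is invariant under $T$, and under an isometry $R$ whose linear part is $r$.
\end{quote}
In the present example $R=r$.

A function on $X_1$ is a $\Lambda_1$-periodic function $f$ on $\Omega$. Translation by $2e$ and translation by $b$ are commuting involutions on such functions. Hence there is a unique decomposition $f=f_0+f_1+f_2$ in which the pieces are multiplied under translation by the signs on the left below. Functions on $X_2$ decompose in the same way, with the signs on the right.
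\[
\begin{array}{c|cccc}
 & a+e & 2e & 2b & b\\ \hline
f_0 & + & + & + & \\
f_1 & + & - & + & +\\
f_2 & + & - & + & -
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
 & a+e & 2e & 2c & c\\ \hline
g_0 & + & + & + & \\
g_1 & + & - & + & +\\
g_2 & + & - & + & -
\end{array}
\]
A blank imposes no condition. We transplant $f$ by turning each piece through its own angle:
\[
Uf=f_0+f_1\circ R+f_2\circ R^4 .
\]

Let us check the three rows. The first rows describe the same functions, because $2c=2e-2(a+e)-2b$. For the other rows, note that $F\circ R^j$ behaves under translation by $t$ as $F$ does under translation by $r^jt$. We have
\[
r(a+e)=(a+e)+b,\qquad r(2e)=2e,\qquad rc=-b,
\]
and these three vectors multiply $f_1$ by the signs $+,-,+$. So $f_1\circ R$ has the type of $g_1$. We also have
\[
r^4(a+e)=-(a+e)-b+2e,\qquad r^4(2e)=2e,\qquad r^4c=b,
\]
and these multiply $f_2$ by $+,-,-$. So $f_2\circ R^4$ has the type of $g_2$. In both displays the three vectors form a basis of $\langle a+e,2e,b\rangle$, so both steps can be reversed. Thus $U$ is a bijection from functions on $X_1$ to functions on $X_2$.

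The maps $U$ and $U^{-1}$ are linear combinations, with constant coefficients, of compositions with isometries of $\Omega$. They therefore commute with the Laplacian, and they preserve both the Dirichlet and the Neumann condition. It follows that corresponding eigenspaces of $X_1$ and $X_2$ have equal dimensions.

No reflection in the boundary has been used. For this reason the same $U$ matches the eigenfunctions of the Robin problem with any constant parameter, of the Steklov problem, and of the clamped plate.

It remains to see that the tables are different. First we check that
\begin{equation}\label{eq:different}
\pm r^j\Lambda_1\ne\Lambda_2\quad\text{for every } j .
\end{equation}
The sign is immaterial. The vectors of $\Lambda_1$ at height $1$ have horizontal parts $(1+4m)a+2nb$, with $m,n\in\Z$. Of the six unit vectors $\pm a,\pm b,\pm c$, only $a$ has this form. By reflection the same holds for $\Lambda_2$. So a power of $r$ taking $\Lambda_1$ to $\Lambda_2$ would fix $a+e$, and would be the identity. But $2c=-2a-2b$ belongs to $\Lambda_2$ and not to $\Lambda_1$. This proves (\ref{eq:different}).

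Now $\Omega$ is connected and simply connected. An isometry from $X_1$ to $X_2$ would therefore lift to an isometry of $\Omega$. This lift is the restriction of a Euclidean isometry, and its linear part $A$ takes $\Lambda_1$ to $\Lambda_2$.

In our example the centroids of the scatterers are the points of $T$, so $A$ must preserve both $T$ and $K$. The shortest vectors of $T$ are $\pm a,\pm b,\pm c,\pm e$, and so its linear symmetries are the maps
\[
(z,h)\mapsto(\zeta z,\pm h),\qquad (z,h)\mapsto(\zeta\bar z,\pm h),\qquad \zeta^6=1 .
\]
Those of the second kind change the sign of $\operatorname{Im}z^6$, and do not preserve $K$. Those of the first kind are the maps $\pm r^j$, which (\ref{eq:different}) excludes. Hence $X_1$ and $X_2$ are not isometric.

\section{Periodic orbits}\label{sec:orbits}

The signs in our two arrays also match the lattice vectors. Let $s_0$ be the indicator function of the lattice $\langle a+e,2e,2b\rangle=\langle a+e,2e,2c\rangle$. For
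\[
t=m(a+e)+2ne+pb\qquad(m,n,p\in\Z)
\]
put $s_1(t)=(-1)^n$ and $s_2(t)=(-1)^{n+p}$, and let $s_1,s_2$ vanish on the rest of $T$. Such a vector $t$ lies in $\Lambda_1$ just when $n$ and $p$ are even. This gives the first of the identities
\begin{align*}
1_{\Lambda_1}&=\tfrac12s_0+\tfrac14s_1+\tfrac14s_2,\\
1_{\Lambda_2}&=\tfrac12s_0+\tfrac14s_1\circ r+\tfrac14s_2\circ r^4 .
\end{align*}
The second follows because, by the calculation of Section \ref{sec:trans}, $s_1\circ r$ and $s_2\circ r^4$ are the functions defined in the same way with $c$ in place of $b$. Summing over the powers of $r$, we find that
\begin{equation}\label{eq:count}
\#(\Lambda_1\cap O)=\#(\Lambda_2\cap O)\quad\text{for every orbit $O$ of $\langle r\rangle$ in $T$.}
\end{equation}

Assume only $(*)$, and let $\phi_\ell$ be the unit speed billiard flow on the phase space of $\Omega$. A trajectory that grazes a scatterer continues straight on. Let $\Gamma$ be the group generated by $T$ and $R$. In all our examples $T$ has index $6$ in $\Gamma$.

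A trajectory closes up in $X_i$ if and only if it closes up modulo $T$. Take one such trajectory, and let $S$ be the union of its images under $\Gamma$, as a subset of phase space. Then $S/T$ is a finite union of closed orbits. For $\ell>0$ and $t\in T$, let $\mu(\ell,t)$ be the total length of
\[
\{v\in S:\ \phi_\ell v=v+t\}/T .
\]
Applying $R$ shows that $\mu(\ell,rt)=\mu(\ell,t)$.

The map $S/\Lambda_i\to S/T$ is an eightfold covering. So the points of $S/\Lambda_i$ fixed by $\phi_\ell$ form a set of total length $8\sum_{t\in\Lambda_i}\mu(\ell,t)$. If $N_i(\ell)$ is the number of primitive closed orbits of length $\ell$ in $S/\Lambda_i$, this says that
\[
\sum_{k\ge1}\frac{\ell}{k}\,N_i\Bigl(\frac{\ell}{k}\Bigr)=8\sum_{t\in\Lambda_i}\mu(\ell,t).
\]
By (\ref{eq:count}) the right side does not depend on $i$. Only finitely many primitive lengths occur in $S/\Lambda_1$ and $S/\Lambda_2$, and induction on them gives $N_1=N_2$.

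The different sets $S$ partition the periodic orbits. We have thus obtained a length-preserving bijection between the primitive periodic orbits of $X_1$ and those of $X_2$. Matched orbits lift to congruent trajectories in $\Omega$. So they also have the same number of collisions and, when they do not graze, the same multipliers.

\section{Further tables}

We now produce round scatterers and finite horizon, in any dimension $d\ge3$. Write $\R^d=\R^3\times\R^{d-3}$. Add the summand $\Z^{d-3}$ to each of $T,\Lambda_1,\Lambda_2$, and let $r$ act trivially on the new coordinates. The transplantation, the count of periodic orbits, and (\ref{eq:different}) are unaffected.

This time take for $R$ the screw motion $x\mapsto rx+e/6$. Then $R^6\in T$, and every element of $\Gamma$ outside $T$ changes heights by a non-integer. So $\Gamma$ acts freely, and $B=\R^d/\Gamma$ is a closed flat manifold. Any finite family of disjoint small balls in $B$ lifts to an array of scatterers satisfying $(*)$.

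We choose the balls at random. Fix a positive $\ell_0$ less than half the injectivity radius of $B$, and let $\delta$ be small. Take a Poisson process on $B$ of intensity $\delta^{1/2-d}$, and keep those of its points that have no other point within distance $4\delta$. The closed balls of radius $\delta$ about the kept points are disjoint. Below, $\kappa$ denotes various positive constants independent of $\delta$.

A geodesic segment of length $\ell_0$ contains at least $\kappa/\delta$ points whose $5\delta$-neighborhoods are disjoint. For one of these points, consider the event that the process has exactly one point in its $5\delta$-neighborhood, and that this point lies within distance $\delta/2$. These events are independent, and each has probability at least $\kappa\delta^{1/2}$. Any one of them supplies a kept point within $\delta/2$ of the segment. So the probability that there is no such kept point is at most $\exp(-\kappa\delta^{-1/2})$.

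The unit tangent bundle of $B$ has dimension $2d-1$. Hence there is a list of $O(\delta^{1-2d})$ segments of length $\ell_0$ such that every segment of that length stays within $\delta/4$ of one on the list. With probability tending to $1$ as $\delta\to0$, every listed segment passes within $\delta/2$ of a kept point. Then every segment of length $\ell_0$ enters the interior of a ball, and the horizon is finite.

With probability tending to $1$, a prescribed ball of radius $10\delta$ contains no point of the process. Fix an outcome with both properties. Within $3\delta$ of the center of the empty ball, add $d+1$ more points. Choose them to be the vertices of a non-degenerate simplex whose edge lengths are all different and lie strictly between $2\delta$ and $3\delta$. Put balls of radius $\delta$ about these too, and lift the whole array to $\R^d$. Its complement $\Omega$ gives two tables $\Omega/\Lambda_1$ and $\Omega/\Lambda_2$ of finite horizon. By Sections \ref{sec:trans} and \ref{sec:orbits} they have the same eigenvalues and the same lengths of periodic orbits.

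Two centers in the array are less than $3\delta$ apart only when they belong to the same lift of the simplex. So a symmetry of $\Omega$ permutes these lifts. After composition with an element of $\Gamma$ it preserves one of them. It then fixes all the vertices of that lift, and is the identity. Thus $\Gamma$ is the full symmetry group of $\Omega$.

As before, an isometry between the tables would lift to a symmetry of $\Omega$ whose linear part takes $\Lambda_1$ to $\Lambda_2$. The linear parts of $\Gamma$ are the powers of $r$, so (\ref{eq:different}) shows that there is none. This completes the proof of the theorem.

\section{More about the lattices}

In Sunada's theorem \cite{sunada}, two subgroups of a finite group of isometries give isospectral quotients when they meet every conjugacy class in equally many elements. For our three-dimensional examples the group is $\Gamma/4T$, of order $384$, acting on $\Omega/4T$. The subgroups are $\Lambda_1/4T$ and $\Lambda_2/4T$, both isomorphic to $\Z/4\times\Z/2$. The conjugacy class of a translation is its orbit under $\langle r\rangle$, so Sunada's condition is (\ref{eq:count}), read modulo $4T$.

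Schiemann's theorem forces any two lattices in $\R^3$ satisfying (\ref{eq:count}) to be congruent, and ours are mirror images. It does not force the congruence to be a symmetry of the scatterers. In the plane this freedom disappears.

\medskip
\noindent{\bf Proposition.} {\em Let $F$ be a finite subgroup of $O(2)$ that preserves a lattice. If two lattices $L_1,L_2$ meet every $F$-orbit in equally many vectors, then $L_2=gL_1$ for some $g\in F$.}
\medskip

We may adjoin $-1$ to $F$ without changing the hypothesis or the conclusion. By induction on length, $L_1$ and $L_2$ also have equally many primitive vectors in each orbit. A plane lattice is determined up to congruence by the lengths of its vectors, counted with multiplicity, so $L_2=AL_1$ for some $A\in O(2)$.

Suppose first that $L_1$ has a mirror symmetry. In suitable orthonormal coordinates it has a basis $(p,0),(0,q)$ or a basis $(p,q),(p,-q)$, with $0<p\le q$. Let $u$ be $(p,0)$ in the first case and $(2p,0)$ in the second. Then $u$ is primitive, and the reflection in the line through $u$ preserves $L_1$. The only vectors of $L_1$ of length $|u|$ are $\pm u$, unless the lattice is square or hexagonal. In all cases they are images of $u$ under symmetries of $L_1$.

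Some $gu$ with $g\in F$ lies in $L_2$, and so $gu=A\sigma u$ for a symmetry $\sigma$ of $L_1$. The map $g^{-1}A\sigma$ fixes $u$, and therefore preserves $L_1$. Hence $gL_1=L_2$.

Suppose now that $L_1$ has no mirror symmetry. Then it has a reduced basis $v,w$ with
\[
|v|<|w|,\qquad 0<v\cdot w<\tfrac12|v|^2 .
\]
The angle $\theta$ between $v$ and $w$ lies strictly between $60^\circ$ and $90^\circ$, and $\pm v$ and $\pm w$ are the only primitive vectors of their lengths. It follows that $Av\in Fv$ and $Aw\in Fw$. Replacing $L_2$ by an image under $F$, we may assume that $Av=v$.

If $A$ is the identity we are done. Otherwise $A$ is the reflection in the line through $v$, and $Aw=gw$ for some $g\in F$. If $g$ were a rotation, its angle would be $\pm2\theta$, strictly between $120^\circ$ and $180^\circ$ in absolute value. No such rotation preserves a lattice. So $g$ is a reflection. Two reflections that agree on $w$ are equal, so $A=g\in F$, and the proposition is proved.

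Consequently no plane crystallographic group can play the part of $\Gamma$. Whether a Sinai table on a two-dimensional torus is determined by either of its unmarked spectra remains open.

\end{document}
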